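# Simulating generic spin-boson models in polynomial time at any nonzero decoherence rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matrix product states (MPSs) can represent spins coupled to bosonic modes with arbitrary spatial and operator dependence, but the bond dimension needed at long times has not been known in advance. We prove that single-spin decoherence of any nonzero strength keeps it polynomial. Let $q$ be the ratio of the collective coupling to the decoherence rate. For $N$ spins and damped modes, a diffusive quantum trajectory is within root-mean-square distance $\varepsilon$ of a sum of $N^{O(q)}/\varepsilon^2$ product states, uniformly in time. A fixed number of undamped modes costs only a further polynomial factor. It follows that MPS time evolution with ordinary singular-value truncation samples the full state to trace-norm error $\varepsilon$, at a cost polynomial in system size, evolution time and $1/\varepsilon$. No permutation symmetry or noise threshold is assumed. The result covers trapped ions with nonuniform couplings and transverse fields, disordered Dicke models, and noisy spin models with arbitrary two-body couplings of order $1/N$. We also show that exponential dependence on $q$ is unavoidable.

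## I. Introduction

Ion crystals and atomic ensembles in cavities contain many spins which interact through a few bosonic modes. When the spins are identical, permutation symmetry makes their dynamics tractable. Real mode functions are not uniform, however, and local fields vary from spin to spin. Nonuniform Dicke models have now been realized with hundreds of ions, and have been modeled by grouping the ions into approximately uniform subensembles [1].

Wall, Safavi-Naini and Rey [2] developed an MPS framework for such systems. It admits arbitrary couplings, gives access to full counting statistics, and includes decoherence through quantum trajectories. It does not bound the bond dimension needed for a given accuracy, so its cost could be exponential.

Later rigorous results cover other regimes. Kim *et al.* [3] proved a priori error bounds for MPS evolution with long-range interactions, with a bond dimension exponential in time. Several classes of open systems can be simulated efficiently at all times once the noise exceeds a threshold [4–6]. At arbitrarily weak noise, polynomial algorithms exist for sequential circuits [7] and for one-dimensional depolarized circuits, which relax to the maximally mixed state [8]. Angrisani *et al.* [9] treat continuous time and arbitrarily weak Pauli noise. Their algorithm estimates local observables of bounded-degree systems, with the error averaged over input states. For monitored collective systems there are spin-wave approximations [10] and mean-field limit theorems on fixed time intervals [11]. None of these results gives a worst-case, long-time guarantee for the full state of a weakly decohering spin-boson system.

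Here we prove such a guarantee. We follow the smallest total amplitude with which a trajectory can be expanded in product states. An exact stochastic mean-field representation, due to Carusotto, Castin and Dalibard and extended by Lacroix [12], bounds the rate at which this amplitude grows. Monitoring reduces it when the product states differ substantially, a form of the localization studied by Gisin and Percival [13]. Our central step is an inequality showing that, when they do not differ substantially, the state has a short expansion anyway. Together these facts stop the growth.

The paper is arranged as follows. Section II defines the model and proves the bound on the number of product states. Section III gives the MPS algorithm and its error analysis. Section IV treats applications and a lower bound, and Sec. V concludes. Boson moments and time discretization are handled in the appendices.

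## II. Formalism

Consider $\mathcal N_s$ spins-1/2 and $\mathcal N_b$ modes, with $N=\mathcal N_s+\mathcal N_b$ sites in total. Let $Q_m$ run over all Pauli operators $\sigma_i^{x,y,z}$ and all quadratures $a_\mu+a_\mu^\dagger$ and $i(a_\mu^\dagger-a_\mu)$. Write $Q(e)=\sum_m e_mQ_m$ and $n_\mu=a_\mu^\dagger a_\mu$. The Hamiltonian is

$$
H=\sum_m f_mQ_m+\sum_\mu\omega_\mu n_\mu+H_1,\qquad H_1=\frac12\sum_{mm'}J_{mm'}Q_mQ_{m'} .\tag{1}
$$

The matrix $J$ is real and symmetric, and its mode-mode block vanishes. Its spin-boson and spin-spin blocks are arbitrary. All coefficients may be piecewise constant functions of time. We measure the collective coupling by

$$G=\sup_t\|J(t)\|_1,$$

where $\|J\|_1$ is the sum of the absolute values of the eigenvalues. For a fixed number of normalized mode functions, $G$ does not grow with $\mathcal N_s$ (Sec. IV A).

The state obeys

$$
\dot\rho=-i[H,\rho]+\sum_\alpha\mathcal D[L_\alpha]\rho,\qquad \mathcal D[L]\rho=L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\}.\tag{2}
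$$

Each spin is subject to $\frac\gamma4\sum_{a=x,y,z}\mathcal D[\sigma_i^a]$ with $\gamma>0$, and to any further single-spin noise. The further noise may include strong pumping, so the state need not approach the maximally mixed state.

Each mode is subject to $\kappa_\mu\mathcal D[a_\mu]+\kappa'_\mu\mathcal D[a_\mu^\dagger]$ with $0\le\kappa_\mu'\le\kappa_\mu$. We call a mode *damped* if $\kappa_\mu\ge2\gamma$. The other $\mathcal N_u$ modes are called *undamped* and may have no noise at all. The parameter that controls our bounds is

$$q=\max\{1,G/\gamma\}.$$

Let $\mathcal P$ be the set of unit vectors that are products of pure spin states and coherent states, with any overall phase. We call these *product states* and take $\psi_0\in\mathcal P$. Thermal modes can be treated as mixtures of such inputs.

Finally, let $\mathcal S\ge2$ bound the size of the problem. It is at least $N$, the final time, the numbers of channels and switching times, and the moduli of all coefficients and initial coherent amplitudes. The letter $c$ denotes absolute constants.

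### A. Quantum trajectories and product-state expansions

We write each mode dissipator as a pair of channels, using $2\mathcal D[L]=\mathcal D[L]+\mathcal D[-iL]$. Then $\sum_\alpha L_\alpha^2$ contains no mode operators. We keep $\frac{\sqrt\gamma}2\sigma_i^a$ as separate channels, and likewise $\sqrt\gamma\,a_\mu$ and $-i\sqrt\gamma\,a_\mu$ for damped modes. Call the spins and the damped modes *monitored*. Every $Q_m$ on a monitored site then has a channel with

$$L+L^\dagger=\sqrt\gamma\,Q_m.\tag{3}$$

We use homodyne trajectories in their linear Itô form,

$$
d\psi=K\psi\,dt+\sum_\alpha L_\alpha\psi\,dw_\alpha,\qquad K=-iH-\tfrac12\sum_\alpha L_\alpha^\dagger L_\alpha,\tag{4}
$$

where the $w_\alpha$ are independent real Wiener processes. Then $\rho_t=\mathbb E|\psi_t\rangle\langle\psi_t|$; see Appendix A. The physical law of the record has density $\|\psi_t\|^2$ relative to Wiener measure. For a quantity that is homogeneous of degree two in $\psi_t$, the mean $\mathbb E$ therefore equals the physical average over normalized trajectories.

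Define the norm

$$
\|\psi\|_\pi=\min\Big\{\nu(\mathcal P):\ \psi=\int\varphi\,d\nu(\varphi)\Big\},\tag{5}
$$

where $\nu$ runs over positive measures on $\mathcal P$. It is infinite if no expansion exists. Since $\mathcal P\cup\{0\}$ is weakly compact, the minimum is attained and the norm is lower semicontinuous.

This norm controls approximation by Maurey's sampling argument, used for stabilizer states in Ref. [14]. Let $A=\|\psi\|_\pi$ and draw $\varphi_1,\dots,\varphi_r$ independently from $\nu/A$. The vector $\frac Ar\sum_j\varphi_j$ has mean $\psi$ and mean square error at most $A^2/r$. A sum of $r$ product states is an MPS of bond dimension at most $r$ for every ordering of the sites.

To account for the undamped modes, put

$$
W=\prod_{\mu\ \mathrm{undamped}}8(1+n_\mu)^2,\qquad \overline W_t=\sup_{s\le t}\mathrm{Tr}(\rho_sW).
$$

If $\mathcal N_u=0$, then $\overline W_t=1$. In general $\overline W_t\le\mathcal S^{c\mathcal N_u}$, as shown in Appendix A.

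**Theorem 1.** *Let $k=\lceil300q\rceil$. For every $t\ge0$,*

$$
\mathbb E\|\psi_t\|_\pi^2\le Y_*:=60\,\big[8(1+N/k)\big]^{k}\;\overline W_t.\tag{6}
$$

*Consequently, the normalized trajectory is within root-mean-square distance $\varepsilon$ of a linear combination of $\lceil Y_*/\varepsilon^2\rceil$ product states.*

The next three subsections prove this. They use the following measure of how much product states differ. For $\varphi\in\mathcal P$, define lowering operators $b_i=|\varphi_i\rangle\langle\varphi_i^\perp|$ on spins and $b_\mu=a_\mu-\langle a_\mu\rangle_\varphi$ on modes. The operator

$$M_\varphi=\sum_{x\ \mathrm{monitored}}b_x^\dagger b_x$$

counts excitations above $\varphi$. Evaluating it site by site in another product state gives

$$
\Delta(\varphi,\varphi'):=\langle\varphi'|M_\varphi|\varphi'\rangle=\frac14\sum_{m\ \mathrm{monitored}}\big(\langle Q_m\rangle_\varphi-\langle Q_m\rangle_{\varphi'}\big)^2.\tag{7}
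$$

We say that an expansion $\nu$ has *weight* $A=\nu(\mathcal P)$ and *spread* $V=\iint\Delta\,d\nu\,d\nu$.

### B. Stochastic decomposition of the propagator

Let $R=q\gamma$, so that $R\ge G$.

**Lemma 1.** *Start Eq. (4) at any time from a vector with an expansion of weight $A_0$. A time $s$ later, the solution has an expansion, depending on the record, whose weight $A_s$ and spread $V_s$ satisfy*

$$
e^{-Rs}\,\mathbb EA_s^2+\frac\gamma2\int_0^se^{-Rs'}\,\mathbb EV_{s'}\,ds'\le A_0^2.\tag{8}
$$

*Proof.* We first propagate one product state, adapting the construction of Ref. [12]. Diagonalize $J=\sum_rj_re_re_r^{T}$ with real orthonormal $e_r$. Introduce auxiliary Wiener processes $\eta_r$, independent of $w$, and consider

$$
d\xi=K\xi\,ds+\sum_\alpha L_\alpha\xi\,dw_\alpha+\sum_r\ell_r\xi\,d\eta_r,\qquad \ell_r=\sqrt{-ij_r}\,\big(Q(e_r)-\langle Q(e_r)\rangle\big).\tag{9}
$$

Brackets denote expectations in $\xi/\|\xi\|$.

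*Equation (9) preserves product form.* The operator $\frac12\sum_r\ell_r^2$ equals $-iH_1$ up to terms linear in the $Q_m$ and a constant. Hence

$$K'=K-\tfrac12\sum_\alpha L_\alpha^2-\tfrac12\sum_r\ell_r^2\tag{10}$$

is a linear combination of $1$, the $Q_m$ and the $n_\mu$.

Let $l$ run over all $L_\alpha$ and $\ell_r$, with Wiener processes $w_l$. Split $K'=\sum_xK'_x$ and $l=\sum_xl_x$ into single-site terms. By Itô's product rule, $\xi=\bigotimes_x\xi_x$ solves Eq. (9) provided

$$
d\xi_x=\Big(K'_x+\tfrac12\sum_ll_x^2\Big)\xi_x\,ds+\sum_ll_x\xi_x\,dw_l .
$$

On a mode, write $K'_x=k_0+k_1a^\dagger+k_2a+k_3n$ and $l_x=l_0+l_1a^\dagger+l_2a$. The solution is $\xi_x=e^{\zeta+\beta a^\dagger}|0\rangle$, with

$$
\begin{aligned}
d\beta&=(k_1+k_3\beta)\,ds+\sum_ll_1\,dw_l,\\
d\zeta&=\Big(k_0+k_2\beta+\tfrac12\sum_ll_1l_2\Big)ds+\sum_l(l_0+l_2\beta)\,dw_l .
\end{aligned}
$$

We thus have a finite system of equations with locally Lipschitz coefficients. The coefficients $k_1,k_3,l_1$ are bounded on finite time intervals, and the normalized spin factors stay on spheres. The normalized state therefore does not explode. Write $\xi_s=u_s\varphi_s$ with $u_s>0$ and $\varphi_s\in\mathcal P$.

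*The amplitude.* Put $y_\alpha=\langle L_\alpha+L_\alpha^\dagger\rangle$ and $v=\sum_r|j_r|\,\mathrm{Var}\,Q(e_r)$. In a product state, $\mathrm{Var}\,Q(e)\le|e|^2$, so $v\le G$. Since $K+K^\dagger+\sum L_\alpha^\dagger L_\alpha=0$ and $\langle\ell_r\rangle=0$, we have $d(u^2)=u^2(y\cdot dw+v\,ds)$. Equivalently,

$$
du=u\Big[\tfrac12\,y\cdot dw+\big(\tfrac12v-\tfrac18|y|^2\big)ds\Big].\tag{11}
$$

*The average over $\eta$.* Let $\boldsymbol\beta$ collect the coherent amplitudes. The vector $y$ grows at most linearly with $|\boldsymbol\beta|$. The drift of $u^2(1+|\boldsymbol\beta|^2)^2$ is therefore at most a constant times this quantity. Stopping and Gronwall's inequality bound its mean on finite time intervals.

It follows that $\mathbb E\|(1+\sum_\mu n_\mu)\xi_s\|^2$ is locally bounded and every integrand in Eq. (9) is square integrable. We may therefore average Eq. (9) over $\eta$ at fixed $w$. The $d\eta$ integrals vanish, and by uniqueness $\mathbb E_\eta[u_s\varphi_s]$ is the solution of Eq. (4).

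*Two copies.* Take solutions $u\varphi$ and $u'\varphi'$ with arbitrary initial product states, the same record $w$, and independent auxiliary noises $\eta,\eta'$. By Eq. (11), the drift of $uu'$ is

$$
uu'\Big[\tfrac12(v+v')-\tfrac18|y-y'|^2\Big]\le uu'\Big[R-\tfrac\gamma2\Delta(\varphi,\varphi')\Big],
$$

where we used Eqs. (3) and (7). Hence

$$e^{-Rs}u_su'_s+\frac\gamma2\int_0^se^{-Rs'}u_{s'}u'_{s'}\,\Delta(\varphi_{s'},\varphi'_{s'})\,ds'$$

is a nonnegative local supermartingale. Its mean is at most 1.

Finally, let $\nu$ be the initial expansion. By linearity, the solution of Eq. (4) is $\int\mathbb E_\eta[u_s\varphi_s]\,d\nu$. This is an expansion with

$$
A_s^2=\iint\mathbb E_{\eta,\eta'}[u_su_s']\,d\nu\,d\nu,\qquad V_s=\iint\mathbb E_{\eta,\eta'}[u_su_s'\Delta(\varphi_s,\varphi_s')]\,d\nu\,d\nu .
$$

Integrating the two-copy bound against $\nu\otimes\nu$ gives Eq. (8). ∎

### C. Compressing an expansion of small spread

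Lemma 1 alone allows the weight to grow exponentially while $V/A^2$ stays small. The next inequality shows that such an expansion can be replaced by a much lighter one. Write $B_k=[8(1+N/k)]^k$.

**Lemma 2.** *If $\psi$ has an expansion of weight $A$ and spread $V$, then for every integer $k\ge1$,*

$$
\|\psi\|_\pi^2\le2B_k\langle\psi|W|\psi\rangle+\frac{20}k\,(2V+A^2).\tag{12}
$$

*Proof.* By averaging, there is a $\varphi_*\in\mathcal P$ with $\int\Delta(\varphi_*,\varphi)\,d\nu(\varphi)\le V/A$. Let $M=M_{\varphi_*}$. We split $\psi$ using a filter in $M$.

*Action on one product state.* Fix $\varphi\in\mathcal P$ and put $\Delta=\Delta(\varphi_*,\varphi)$. In terms of the lowering operators of $\varphi$,

$$M\varphi=\Delta\,\varphi+C^\dagger\varphi,\qquad C^\dagger=\sum_xc_xb_x^\dagger .$$

If $\Delta_x$ is the contribution of site $x$ to $\Delta$, then $|c_x|^2=\Delta_x(1-\Delta_x)$ on a spin and $|c_x|^2=\Delta_x$ on a mode. Thus $\sum_x|c_x|^2\le\Delta$.

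For complex $z$, the vector $e^{zC^\dagger}\varphi$ is a multiple of a product state, and its norm is at most $e^{|z|^2\Delta/2}$. Cauchy's formula on the circle $|z|=\Delta^{-1/2}$ gives $\|C^\dagger\varphi\|_\pi\le\sqrt{e\Delta}$. Therefore

$$\|M\varphi\|_\pi\le\Delta+\sqrt{e\Delta}\le2\Delta+1.$$

The unitary $e^{i\theta M}$ maps $\mathcal P$ onto itself, so it preserves $\|\cdot\|_\pi$. Integrating its derivative in $\theta$ gives

$$
\|(1-e^{i\theta M})\varphi\|_\pi\le\min\{2,\ |\theta|(2\Delta+1)\}.\tag{13}
$$

*The filter.* Use the Fejér–Korovkin probability density [15] on $[-\pi,\pi]$,

$$
p(\theta)=\frac1{2\pi}\Big|\sum_{j=0}^ks_je^{ij\theta}\Big|^2,\qquad s_j\propto\sin\frac{\pi(j+1)}{k+2},\qquad\sum_js_j^2=1.
$$

It satisfies $\int p\cos\theta\,d\theta=\sum_js_js_{j+1}=\cos\frac\pi{k+2}$. Since $1-\cos\theta\ge2\theta^2/\pi^2$,

$$\int p\,|\theta|\,d\theta\le\frac{\pi^2}{2(k+2)}\le\frac5k.$$

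Set $F=\int p(\theta)e^{i\theta M}d\theta$. Then $\|F\|\le1$. Moreover, $F$ vanishes on the eigenspaces with $M>k$, because $p$ is a trigonometric polynomial of degree $k$.

Averaging Eq. (13) and using $\min\{2,x\}^2\le2x$ gives $\|(1-F)\varphi\|_\pi^2\le10(2\Delta+1)/k$. By the Cauchy–Schwarz inequality,

$$
\|(1-F)\psi\|_\pi^2\le A\int\|(1-F)\varphi\|_\pi^2\,d\nu\le\frac{10}k(2V+A^2).\tag{14}
$$

*The filtered part.* Cauchy's formula for $e^{za^\dagger}|0\rangle$ on the circle $|z|^2=n$ shows that a Fock state, displaced or not, obeys

$$\big\||n\rangle\big\|_\pi^2\le n!\,e^n/n^n\le\min\{e^n,\ e\sqrt{n+1}\}.$$

Expand $F\psi$ in the orthonormal basis $|\mathbf m,\mathbf n\rangle$. Here $\mathbf m$ lists the excitations of the monitored sites above $\varphi_*$, and $\mathbf n$ lists the occupations of the undamped modes. Only patterns with $\sum_xm_x\le k$ occur, and there are at most $\binom{N+k}k$ of them. For these patterns,

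$$\big\||\mathbf m,\mathbf n\rangle\big\|_\pi^2\le e^k\prod_{\mu\ \mathrm{undamped}}e\sqrt{n_\mu+1}.$$

The triangle inequality, followed by Cauchy–Schwarz with weight $W$, gives

$$
\|F\psi\|_\pi^2\le e^k\binom{N+k}k\Big[\sum_{n\ge0}\frac{e}{8(n+1)^{3/2}}\Big]^{\mathcal N_u}\langle F\psi|W|F\psi\rangle\le B_k\langle\psi|W|\psi\rangle.\tag{15}
$$

In the last step, the bracket is less than 1, $\binom{N+k}k\le[e(1+N/k)]^k$, $e^2<8$, and $F$ commutes with $W$. Equations (14) and (15) imply Eq. (12). ∎

### D. The bound at long times

We now prove Theorem 1. Let $Y(t)=\mathbb E\|\psi_t\|_\pi^2$ and $\tau=1/R$. Condition on $\psi_t$ and apply Lemma 1 to an optimal expansion of it. The first term of Eq. (8) gives

$$Y(t+s)\le e^{Rs}Y(t).\tag{16}$$

Next apply Lemma 2 to the propagated expansion at each $s\in[0,\tau]$. Multiply by $e^{-Rs}$, integrate over $s$, and use Eq. (8):

$$
\int_0^\tau e^{-Rs}Y(t+s)\,ds\le2\tau B_k\overline W_{t+\tau}+\frac{20}k\Big(\frac4\gamma+\tau\Big)Y(t).
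$$

By Eq. (16), the integrand on the left is at least $Y(t+\tau)/e$. Dividing by $\tau$ and using $k\ge300q$ gives

$$
Y(t+\tau)\le2eB_k\overline W_{t+\tau}+\frac{20e(4q+1)}kY(t)\le2eB_k\overline W_{t+\tau}+\frac e3\,Y(t).\tag{17}
$$

On $[0,\tau]$ we have $Y\le e$, since $Y(0)=1$. The function $\overline W_t\ge1$ is nondecreasing, and $2e+60e/3=22e<60$. Induction on Eq. (17) therefore gives $Y(t)\le60B_k\overline W_t$ for all $t$. The sampling argument of Sec. II A gives the second assertion. ∎

## III. Time evolution with matrix product states

### A. Algorithm

The expansions of Sec. II serve only in the analysis. The algorithm uses standard MPS operations [16], with the sites in any order.

Choose a time grid that contains the switching times and has steps $h_j\le h\le1$, with $O(\mathcal S/h)$ steps in total. Let $\Pi$ project onto at most $n_c=\lceil h^{-1/4}\rceil$ bosons per mode. For Wiener increments $\delta w$ over step $j$, define

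$$
E_j=1+h_jK+\sum_\alpha L_\alpha\,\delta w_\alpha,\qquad U_j=\frac{\Pi E_j\Pi}{\sqrt{1+h^2\|K\Pi\|^2}}.\tag{18}
$$

The operator $U_j$ is a matrix product operator of bond dimension at most $3N+2$. Without spin-spin couplings, the construction of Ref. [2] reduces this to $2\mathcal N_b+2$.

Start from the normalized vector $\hat x\propto\Pi\psi_0$. In each step:

1. Draw $\delta w$ from its Gaussian law reweighted by $\|U_j\hat x\|^2$.
2. Apply $U_j$.
3. Sweep through the bonds, keeping the $\chi$ largest Schmidt values at each, and normalize.

A truncation at one bond acts as a projector on either side of that bond. It therefore cannot raise the rank at any other bond.

Step 1 can be done exactly by rejection. With $m$ channels, write $U_j\hat x=v_0+\sum_\alpha v_\alpha\delta w_\alpha$. Its squared norm is at most $(m+1)(\|v_0\|^2+\sum_\alpha\|v_\alpha\|^2\delta w_\alpha^2)$. This envelope defines a mixture of elementary product distributions, and the acceptance probability is $1/(m+1)$.

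**Theorem 2.** *For $0<\varepsilon<1$, there are $h\ge(\varepsilon/\mathcal S)^c$ and $\chi\le Y_*(\mathcal S/\varepsilon)^c$ for which the mean output state satisfies $\|\rho_{\rm out}-\rho_t\|_1\le\varepsilon$. The expected cost of one sample is*

$$
\mathcal S^{\,O(q+\mathcal N_u)}\,\varepsilon^{-O(1)}.\tag{19}
$$

The implied constants are absolute. We count real arithmetic operations and random draws, with the usual cubic cost for a singular value decomposition.

### B. Error analysis

Let $x_j$ be the vector obtained from $x_0=\Pi\psi_0$ by applying the $U_j$ and the truncations, without normalizing. Drive it by the same Wiener process as $\psi$, and write $\|x\|_2^2=\mathbb E\|x\|^2$.

For a fixed $x$ in the range of $\Pi$, we have $\mathbb E\|E_jx\|^2=\|x\|^2+h_j^2\|Kx\|^2$. Hence $\mathbb E\,U_j^\dagger U_j\le1$ and $\|x_j\|_2\le1$.

Let $P$ denote polynomials in $\mathcal S$ of absolute degree. Appendix B shows that $\|x_0-\psi_0\|^2\le Ph^3$ and

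$$
\|U_jx_{j-1}-\psi_{t_j}\|_2^2\le\|x_{j-1}-\psi_{t_{j-1}}\|_2^2+Ph^{5/4}.\tag{20}
$$

It remains to show that truncation does not amplify earlier errors. Our estimate is related to the use of Schmidt sums in Ref. [3] and to the analysis of hard thresholding in Ref. [17].

Suppose one truncation removes $z$ from $x$. Then $\langle z|x\rangle=\|z\|^2$, and every Schmidt value of $z$ is at most $\|x\|/\sqrt\chi$. In particular, $|\langle z|\varphi\rangle|\le\|x\|/\sqrt\chi$ for every $\varphi\in\mathcal P$. Thus

$$
\begin{aligned}
\|x-z-\psi\|^2&=\|x-\psi\|^2-\|z\|^2+2\,\mathrm{Re}\langle z|\psi\rangle\\
&\le\|x-\psi\|^2+2\|x\|\,\|\psi\|_\pi/\sqrt\chi .
\end{aligned}\tag{21}
$$

By Theorem 1, a whole sweep adds at most $2N\sqrt{Y_*/\chi}$ to the mean square error. Choose $\chi=\lceil Y_*N^2h^{-5/2}\rceil$, or any larger value. Summing over the steps bounds the final error by

$$\mathcal E:=\|x-\psi_t\|_2^2\le Ph^{1/4}.$$

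We finally compare $x$ with the sampled output. Relative to the Gaussian law, the algorithm draws its increments with density

$$
\prod_j\frac{\|U_j\hat x_{j-1}\|^2}{\mathbb E_{\delta w}\|U_j\hat x_{j-1}\|^2}\ \ge\ \prod_j\frac{\|x_j\|^2}{\|x_{j-1}\|^2}\ \ge\ \|x\|^2 .
$$

Its output is $x/\|x\|$. Hence $\rho_{\rm out}\ge\sigma:=\mathbb E|x\rangle\langle x|$, and

$$\|\rho_{\rm out}-\sigma\|_1=1-\|x\|_2^2\le2\sqrt{\mathcal E}.$$

Also $\|\sigma-\rho_t\|_1\le2\sqrt{\mathcal E}$. The choice $h=(\varepsilon^2/16P)^4$ makes the total at most $\varepsilon$.

Each MPS operation has cost polynomial in $\chi$, $n_c$ and $\mathcal S$. Since $Y_*\le\mathcal S^{O(q+\mathcal N_u)}$, Eq. (19) follows. ∎

### C. Observables and fidelities

The trace-norm bound applies to every measurement. The joint outcomes of arbitrary single-spin measurements and boson counts can be sampled from the output MPS, with total variation error at most $\varepsilon/2$.

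Reference [2] shows how to evaluate two further quantities on an MPS: the full counting statistics of a collective spin, and the squared fidelity of the reduced spin state with a given spin MPS. Each counting probability, and the squared fidelity, is the expectation of an operator between 0 and 1. Averaging $O(\varepsilon^{-2})$ runs determines any one of them to error $O(\varepsilon)$ with high probability.

## IV. Applications

### A. Trapped ions and cavities

The spin-dependent force considered in Ref. [2] gives

$$H_1=-\frac12\sum_{j\mu}\Omega_\mu b_{j\mu}(a_\mu+a_\mu^\dagger)\sigma_j^z,\qquad\sum_jb_{j\mu}^2\le1.$$

Here $b_{j\mu}$ are the normal-mode amplitudes. Each mode contributes to $J$ a matrix with two nonzero eigenvalues of modulus at most $|\Omega_\mu|/2$. Thus $G\le\sum_\mu|\Omega_\mu|$.

Light scattering is described there by $\Gamma_{\rm ud}\mathcal D[\sigma^-]+\Gamma_{\rm du}\mathcal D[\sigma^+]+\frac14\Gamma_{\rm el}\mathcal D[\sigma^z]$ on each ion. Since $\mathcal D[\sigma^-]+\mathcal D[\sigma^+]=\frac12(\mathcal D[\sigma^x]+\mathcal D[\sigma^y])$, our assumption holds with

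$$\gamma=\min\{2\Gamma_{\rm ud},\,2\Gamma_{\rm du},\,\Gamma_{\rm el}\}.$$

The crystal with molecular impurities studied in Ref. [2] has one nonuniform, undamped mode. At fixed $\Omega/\gamma$, Theorem 2 simulates it at a cost polynomial in the number of ions and the evolution time. This remains true with site-dependent and time-dependent transverse fields, and with any fixed number of modes.

For Dicke or Tavis–Cummings couplings $\lambda_j/\sqrt{\mathcal N_s}$, one has $G=2(\sum_j\lambda_j^2/\mathcal N_s)^{1/2}$. If the cavity is damped, Eq. (6) is independent of time, detunings and drive strengths.

### B. Long-range spin models

Weak spin-spin couplings need not be counted in $G$. Suppose each spin carries a second copy of the noise $\frac\gamma4\sum_a\mathcal D[\sigma^a]$. Write $J=J^>+J^<$, where $J^<$ is a real symmetric spin-spin matrix with operator norm at most $\gamma/4$. Then both theorems hold, for a modified choice of channels, with $G=\sup_t\|J^>\|_1$.

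To prove this we use the freedom in diffusive unravelings, which also underlies the emulation of weak interactions by measurement and feedback [18]. Let $(j_r,e_r)$ be a complete orthonormal eigensystem of $J^<$ on the spin indices. Represent the second copy of the noise by

$$L_{r\pm}=e^{\mp i\pi/4}\sqrt{\tfrac12\big(\tfrac\gamma4\pm j_r\big)}\;Q(e_r).$$

The master equation is unchanged. The sum $\sum L_{r\pm}^\dagger L_{r\pm}$ is a constant, while

$$\tfrac12\sum_{r,\pm}L_{r\pm}^2=-\tfrac i2\sum_{mm'}J^<_{mm'}Q_mQ_{m'}.$$

This cancels the $J^<$ term in Eq. (10), so the $\ell_r$ can be built from $J^>$ alone. The rest of the proof allows jump operators that are sums of single-spin terms and is unchanged.

For a model containing only spins, clip the eigenvalues of $J$ at $\pm\gamma/4$ to define $J^<$. Using $(x-\gamma/4)_+\le x^2/\gamma$ on each absolute eigenvalue gives

$$
G\le\frac1\gamma\,\sup_t\sum_{mm'}J_{mm'}^2.\tag{22}
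$$

In particular, if $|J_{mm'}|\le J_0/N$, then $q\le\max\{1,9J_0^2/\gamma^2\}$. All such models can be simulated in polynomial time at any fixed $\gamma>0$, whatever the rank or sign pattern of $J$.

The same holds for Kac-normalized couplings bounded by $J_0\,r^{-\alpha}N^{\alpha/D-1}$ on a $D$-dimensional cube, with $0\le\alpha<D$. Pairs at distance $r\le\delta N^{1/D}$ contribute operator norm $O(J_0\delta^{D-\alpha})$, which is below $\gamma/8$ for a small fixed $\delta$. The remaining entries are $O(1/N)$, and we clip the eigenvalues of that part at $\pm\gamma/8$.

### C. A lower bound on the bond dimension

Exponential dependence on $q$ is necessary for any unraveling. Take one undamped mode and $m=\lfloor q/3600\rfloor\ge1$ pairs of spins, initially along $x$. Let the spin noise be exactly $\frac\gamma4\sum_a\mathcal D[\sigma^a]$.

Write $X=a+a^\dagger$ and $X'=i(a^\dagger-a)$. Apply to one pair the four couplings

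$$gX\sigma_1^z,\qquad gX'\sigma_2^z,\qquad -gX\sigma_1^z,\qquad -gX'\sigma_2^z,$$

each for a time $\sqrt{\pi/8}/g$, where $G=2g$. Since $[X,X']=2i$, the noiseless result is the geometric phase gate $e^{\pm i\pi\sigma_1^z\sigma_2^z/4}$, which maximally entangles the pair. Treating the pairs in turn takes a time $t\le6m/G$.

The noise generator on two spins has diamond norm at most $3\gamma$. Switching it off on the active pair therefore changes the final state by at most $3\gamma t$ in trace norm. In this modified evolution the gates are exact, and idle noise moves each pair by at most another $3\gamma t$. Each pair in $\rho_t$ is thus within $6\gamma t\le1/100$ of its ideal state.

Place the two members of every pair on opposite sides of a cut. Suppose a mixture of states of Schmidt rank at most $\chi$ is within $1/100$ of $\rho_t$ in trace norm. Measure each pair in a maximally entangled basis containing its ideal state.

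Each pair gives a wrong outcome with probability at most $1/100$. By Markov's inequality, with probability at least $1/2$ there are at most $m/50$ wrong outcomes. The number of such outcome strings is at most $\sum_{j\le m/50}\binom mj3^j\le2^{0.18m}$. Each corresponds to a maximally entangled state across the cut, and so has probability at most $\chi2^{-m}$. Hence

$$\chi\ge2^{0.82m-1}=2^{\Omega(q)}.\tag{23}$$

In this example $N\le k$ and $\overline W_t$ is polynomial in $q$, so Theorem 1 gives $\chi\le2^{O(q)}$. The two bounds agree up to the constant in the exponent.

## V. Conclusions and outlook

We have shown that the MPS approach to generic spin-boson dynamics is provably efficient in the presence of single-spin decoherence. At any fixed ratio of collective coupling to noise, and with a bounded number of undamped modes, the full state can be sampled at polynomial cost for arbitrarily long evolutions. Interactions increase the weight of a product-state expansion at a rate of order $G$. Monitoring overcomes this growth unless the product states differ by only $O(G/\gamma)$ excitations, and in that case the expansion can be compressed.

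The result is a worst-case scaling statement. We have not optimized the constant 300, and Eq. (6) is not a practical estimate at experimental values of $q$. The proof uses diffusive trajectories and noise along all three spin axes. It does not cover the jump trajectories of Ref. [2] or pure dephasing, and the bound is not polynomial when the number of undamped modes grows with the system.

It would be useful to know whether those two restrictions on the noise can be removed. It also remains open whether the factor $(1+N/k)^k$ is necessary, or whether $e^{O(q)}$ times a fixed polynomial suffices.

## Appendix A: Well-posedness and boson moments

We use the following result [19]. Let $C$ be a positive self-adjoint operator, and let $K$ and the finitely many $L_\alpha$ be bounded relative to $C$. Suppose that, on a core, $K+K^\dagger+\sum L_\alpha^\dagger L_\alpha=0$ and

$$\mathcal L^\dagger(C^2):=K^\dagger C^2+C^2K+\sum_\alpha L_\alpha^\dagger C^2L_\alpha\le\text{const}\,(1+C^2).$$

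Then, for initial vectors in the domain of $C$, Eq. (4) has a unique solution with $\mathbb E\|C\psi_t\|^2$ locally bounded. This solution conserves $\mathbb E\|\psi_t\|^2$, and $\mathbb E|\psi_t\rangle\langle\psi_t|$ solves Eq. (2). The solution map extends by isometry to all initial vectors.

We verify the hypothesis for $C^2=Z^p$, where $Z=p+\sum_\mu n_\mu$ and $p\ge2$ is an integer. Since $Z\ge p$,

$$(Z+1)^p-Z^p\le epZ^{p-1},\qquad (Z+1)^p+(Z-1)^p-2Z^p\le ep^2Z^{p-2}.$$

The part of $H$ that changes $Z$ has the form $\sum_\mu(a_\mu T_\mu^\dagger+\text{h.c.})$, where the $T_\mu$ act on the spins and $\sum_\mu\|T_\mu\|\le P$. We have $[a_\mu,Z^p]=[(Z+1)^p-Z^p]a_\mu$. By Cauchy–Schwarz, the Hamiltonian contributes at most $pPZ^{p-1/2}$ to $\mathcal L^\dagger(Z^p)$.

The spin noise contributes nothing. Because $\kappa'_\mu\le\kappa_\mu$, the noise on mode $\mu$ contributes

$$
\kappa_\mu n_\mu[(Z-1)^p-Z^p]+\kappa'_\mu(n_\mu+1)[(Z+1)^p-Z^p]\le2e\kappa_\mu p^2Z^{p-1}.
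$$

Altogether, $\mathcal L^\dagger(Z^p)\le p^2PZ^{p-1/2}$, which verifies the hypothesis.

Jensen's inequality now gives $\frac d{dt}\langle Z^p\rangle^{1/2p}\le pP$. The initial boson number is Poisson distributed with mean at most $\mathcal S^3$, so $\langle Z^p\rangle_0^{1/p}\le c(p+\mathcal S^3)$. Therefore

$$
\sup_{s\le t}\mathrm{Tr}\Big[\rho_s\Big(1+\sum_\mu n_\mu\Big)^p\Big]\le(p\mathcal S)^{cp}.\tag{A1}
$$

For $\mathcal N_u\ge1$, taking $p=2\mathcal N_u\le2\mathcal S$ gives $\overline W_t\le\mathcal S^{c\mathcal N_u}$.

## Appendix B: Error of one time step

In this appendix let $Z=1+\sum_\mu n_\mu$ and $\psi=\psi_{t_{j-1}}$. By Eq. (A1), $\|Z^7\psi_s\|_2\le P$ throughout the evolution. The operators $K$ and $L_\alpha$ change the boson number by at most one and are bounded relative to $Z$ with constant $P$. Equation (4) and the Itô isometry therefore give $\|Z(\psi_s-\psi)\|_2\le P\sqrt h$ within a step.

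The local error is

$$
\psi_{t_j}-U_j\psi=\sum_\alpha\int L_\alpha(\psi_s-\psi)\,dw_\alpha+\int K(\psi_s-\psi)\,ds+(E_j-U_j)\psi .
$$

Call the first term $\epsilon_1$. It has zero conditional mean given the past, and $\|\epsilon_1\|_2\le Ph$. The second term has norm at most $Ph^{3/2}$.

The third term has two contributions. For the cutoff, write

$$E_j-\Pi E_j\Pi=(1-\Pi)E_j+\Pi E_j(1-\Pi).$$

Since $\|(1-\Pi)Z^{-6}\|\le n_c^{-6}\le h^{3/2}$, this contributes at most $Ph^{3/2}$. The same estimate gives $\|x_0-\psi_0\|^2\le Ph^3$. For the normalization, $\|K\Pi\|\le Pn_c$, so the denominator in Eq. (18) contributes at most $Ph^2n_c^2\le Ph^{3/2}$.

The local error is thus $\epsilon_1+\epsilon_2$, with $\|\epsilon_2\|_2\le Ph^{3/2}$.

Let $d=x_{j-1}-\psi$, so that $\|d\|_2\le2$ and $\|U_jd\|_2\le\|d\|_2$. Only the part of $U_jd$ that is linear in $\delta w$ correlates with $\epsilon_1$. That part has norm at most $P\sqrt{hn_c}$. Hence

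$$
\|U_jd-\epsilon_1-\epsilon_2\|_2^2\le\|d\|_2^2+Ph\sqrt{hn_c}+Ph^{3/2}\le\|d\|_2^2+Ph^{5/4},
$$

which is Eq. (20).
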